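\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\it #1.}\ }

\begin{document}

\centerline{\Large\bf Phase Locking and Phase Slips within Chaos}
\vskip5mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}: {\it A clock weakly coupled to a hyperbolic automorphism of the torus can lock onto it even if the coupling acts in both directions and dissipates only on average. We construct the attractor and find, to leading order in the coupling, the decay rate of every moment of the distance between two phases. Without feedback we also find all the $L^p$ regularity exponents of the attractor.}
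\vskip3mm

{\bf When a chaotic signal drives the phase of a clock, averaging over the signal gives a flow on the circle. Suppose that this flow has one sink, of rate $a$, and one source, of rate $b$. For weak coupling $\e$, almost every motion then falls onto an invariant graph, on which the phase is a function of the chaotic state. If the signal can never push the phase over the source, the $p$-th moment of the distance between two phases decays at the rate $\e pa$. If it can, the phase slips from time to time and the rate stops growing with $p$ at the value $\e ab/(a+b)$. This value does not depend on how rare the slips are. The same law governs the roughness of the graph, which in the second case is not continuous. With two sinks there may be no attracting graph at all.}

\section{Resonances and average dissipation}\label{s1}

Gallavotti, Gentile and Giuliani \cite{GGG} coupled a clock to the suspension flow of a hyperbolic automorphism of $\T^2$. By a convergent tree expansion they proved that the phase locks on a H\"older continuous invariant surface. Their proof needs two restrictions. The clock must not act back on the chaotic variable $x$. Moreover, the drift of the phase over one period must vanish, with negative slope, at a phase $w_0$ which is the same for all $x$. They asked whether an attracting graph, perhaps defined only almost everywhere, survives when the conditions on the drift hold only on average over $x$ (their conditions (a$'$), (b$'$)). They also conjectured that feedback on $x$ can be allowed.

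The closest later work is that of Bonetto and Gentile \cite{BG}. They allow the zero of the drift to depend on $x$ and go beyond small coupling, but they keep uniform dissipation in a trapping region and have no feedback. Their graph is again H\"older continuous. Dissipation on average was treated by De Simoi and Liverani \cite{DL}, see also \cite{DFF}, with an expanding circle map as the fast system. These papers concern physical measures and decay of correlations.

It is known in general that a negative central exponent leads to measurable, possibly multivalued, invariant graphs \cite{St,RW,VY}. An open class of forced circle maps with an attracting graph is given in \cite{Ho}. The critical regularity of uniformly hyperbolic graphs is studied in \cite{DGGJ}. For independent random maps, the distance between two orbits is studied in \cite{BS,GS}.

Here we remove both restrictions of \cite{GGG} at once, when the averaged flow has a single sink or a barrier confines the phase. We show by an example that (a$'$), (b$'$) alone are not enough. We then obtain matching upper and lower bounds on the synchronization rates and on the regularity of the graph. To our knowledge the resulting law, Eq.~\eqref{kappa} below, is new.

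\section{The model and the results}\label{s2}

Let $\T=\R/2\pi\Z$, with distance $d$. Let $S$ be a hyperbolic automorphism of $\T^2$ with eigenvalues $\lambda_\pm$ and eigenvectors $e_u,e_s$, and put $\lambda=|\lambda_+|=|\lambda_-|^{-1}>1$. We measure vectors by their largest component in the basis $e_u,e_s$. The equations of motion on $\T^2\times\T\times\T$ are
\begin{equation}\label{ode}
\dot x=\delta(z)(Sx-x)+\e f(x,w,z),\qquad \dot w=1+\e g(x,w,z),\qquad \dot z=1,
\end{equation}
with $f,g$ of class $C^\infty$. The first term means that $x$ jumps to $Sx$ when $z$ crosses $0$. The map over one period is
\begin{equation}\label{map}
F(x,w)=\big(Sx+\e A(x,w),\,w+\e B(x,w)\big),\qquad B=G+O(\e),
\end{equation}
where $G(x,w)=\int_0^{2\pi}g(Sx,w+t,t)\,dt$. The functions $A$ and $(B-G)/\e$ are bounded, with all derivatives, uniformly in $\e$, and $A=0$ if $f=0$.

With $dx$ the normalized Lebesgue measure, set
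\[
\bar G(w)=\int G(x,w)\,dx,\quad G_+(w)=\max_m\int G(\cdot,w)\,dm,\quad G_-(w)=\min_m\int G(\cdot,w)\,dm,
\]
where $m$ runs over the $S$-invariant probabilities. Conditions (a$'$), (b$'$) of \cite{GGG} say that
\begin{equation}\label{sink}
\bar G(w_0)=0,\qquad \bar G'(w_0)=-a<0 .
\end{equation}
We always assume \eqref{sink}, together with one of the following.
\begin{description}
\item{(I)} ({\it Confined phase}) There is an arc $J=[w_-,w_+]\ne\T$ in which $w_0$ is the only zero of $\bar G$, and $G_-(w_-)>0>G_+(w_+)$.
\item{(II)} ({\it One sink and one source}) $\bar G$ has exactly one more zero $w_1$, with $\bar G'(w_1)=b>0$. The function $G(\cdot,w_1)$ is not a coboundary, i.e.\ not of the form $\chi\circ S-\chi$ with $\chi$ continuous. In this case we put $J=\T$.
\item{(II$'$)} ({\it Phase slips}) (II) holds, and either $G_+>0$ on $\T$ or $G_-<0$ on $\T$.
\end{description}
The conditions on $G_\pm$ are modelled on those of \cite{DL}. Define
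\begin{equation}\label{kappa}
\kappa(p)=a\min\{p,p_*\},\qquad p_*=\infty\ \text{ in case (I)},\qquad p_*=\frac b{a+b}\ \text{ in case (II)}.
\end{equation}

In Section \ref{s3} we construct a homeomorphism $(x,w)\mapsto(y,w)$ of $\T^3$, with $y=\Theta(x,w)$ and $x=X(y,w)$. It is $O(\e)$-close to the identity, and equal to it if $f=0$. It turns $F$ into a skew product $(y,w)\mapsto(Sy,F_y(w))$. Write $F^n_y=F_{S^{n-1}y}\circ\dots\circ F_y$ and
\begin{equation}\label{W}
W(y)=\lim_{n\to\infty}F^n_{S^{-n}y}(w_0),\qquad \A=\{(X(y,W(y)),W(y)):\ y\in Y\},
\end{equation}
where $Y$ is the Borel set on which the limit exists.

\medskip\noindent{\bf Theorem 1:} {\it Assume (I) or (II), with $f$ arbitrary, and let $\eta>0$. For all small enough $\e>0$:
\begin{itemize}
\item[(i)] $Y$ is a nonempty $S$-invariant union of unstable lines, $F\A=\A$, and $\Theta$ is a Borel conjugacy between $F$ on $\A$ and $S$ on $Y$;
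\item[(ii)] for almost every $q\in\T^2\times J$ there is $q'\in\A$ with
\[\limsup_{n\to\infty}\tfrac1n\log{\rm dist}(F^nq,F^nq')\le-\e(a-\eta);\]
\item[(iii)] every weak limit $\mu$ of the time averages of the normalized volume on $\T^2\times J$ satisfies $\mu(\A)=1$ and $\mu\{d(w,w_0)>\eta\}\le\eta$.
\end{itemize}
If $f=0$, then $Y$ has full Lebesgue measure and one can take $q'=(x,W(x))$ for $q=(x,w)$.}

\medskip\noindent{\bf Theorem 2:} {\it Assume (I) or (II$'$) and let $p,\eta>0$. For all small enough $\e>0$ there are $c_\e,C_\e>0$ such that the following holds.
\begin{itemize}
\item[(i)] For arbitrary $f$ and all $n\ge0$, with $y=\Theta(x,w)$,
\[
c_\e e^{-\e(\kappa(p)+\eta)n}\le\int_{\T^2\times J\times J}d\big(F^n_y(w),F^n_y(v)\big)^p\,dx\,dw\,dv\le C_\e e^{-\e(\kappa(p)-\eta)n}.
\]
\item[(ii)] For $f=0$ and $0<\tau\le1$,
\[
c_\e\,\tau^{\e(\kappa(p)+\eta)/\log\lambda}\le\sup_{|h|\le\tau}\int d\big(W(x+h),W(x)\big)^p\,dx\le C_\e\,\tau^{\e(\kappa(p)-\eta)/\log\lambda},
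\]
unless $W$ agrees almost everywhere with a Lipschitz function. This exception can occur only in case (I), and only if $G(\cdot,w_0)$ is a coboundary.
\item[(iii)] For $f=0$, in case (II$'$), $W$ does not agree almost everywhere with any continuous function.
\end{itemize}}

\noindent{\bf Theorem 3:} {\it Let $f=0$ and $g=-\sin2(w-z)+2\cos x_1$, so that \eqref{sink} holds with $w_0=0$. For small $\e>0$ there is no measurable $W:\T^2\to\T$ such that $F_x(W(x))=W(Sx)$ almost everywhere and $d(F^n_x(w),W(S^nx))\to0$ on a set of positive volume.}

\medskip\noindent{\bf Remarks.}\\
(1) The hypotheses of \cite{GGG} are $G(x,w_0)=0$ and $\partial_wG(x,w_0)=\Gamma<0$ for all $x$. They imply (I) with $a=|\Gamma|$. Their proof gives the H\"older exponent $c\,\e$ for any $c<|\Gamma|/\log\lambda$. By Theorem 2 this threshold cannot be raised, even in the $L^p$ sense, unless $W$ is Lipschitz. The smooth, weakly coupled systems of \cite{BG} also satisfy (I). Note that (I) does not require uniform contraction.\\
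(2) Suppose that $\bar G$ has exactly two zeros, both simple. Then (I) or (II$'$) holds, except in the borderline cases $\min G_+=0$ or $\max G_-=0$. Indeed, if $\min G_+<0<\max G_-$, the points where these extrema are attained serve as $w_+$ and $w_-$. Otherwise one of the sign conditions of (II$'$) holds, and it excludes a coboundary.\\
(3) Take $g=-\sin(w-z)+K\cos x_1$, so that $a=b=2\pi$. For $0<K<1$ condition (I) holds and $\kappa(p)=2\pi p$. For $K>1$ the fixed point $x=0$ gives (II$'$), and $\kappa(p)=2\pi\min\{p,\frac12\}$.\\
(4) For $f=0$, Theorem 1(iii) shows that the central Lyapunov exponent $\int\log F_x'(W(x))\,dx$ equals $-\e(a+o(1))$.

\medskip
The proof has three steps. First we pass to a skew product and show that the phase follows the averaged flow for times of order $1/\e$ (Sections \ref{s3}, \ref{s4}). Next we show that Gaussian fluctuations of size $\sqrt\e$ expel the phase from the source at the full rate $b$ (Section \ref{s5}). Finally we weight the $p$-th power of the distance between two phases by a negative power of their distance from the source. The weight is integrable exactly when $p<p_*$, and this gives the upper bounds. An explicit sequence of events gives the lower bounds (Section \ref{s6}). The theorems are deduced in Sections \ref{s7} and \ref{s8}.

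Below, $C,c>0$ may depend on $f,g,S$ and on the exponents $p,\theta$. They do not depend on $\e$, on $n$, or on the time scale $T$ introduced later. Further dependence is shown by subscripts. We always choose $T$ first and then take $\e$ small. We put $\Lambda=\sqrt\lambda$.

\section{Reduction to a skew product}\label{s3}

The construction of this section is classical \cite{Fr,IN}. We include it because we need its dependence on $\e$.

\head{The change of variables}
Write $A=A^ue_u+A^se_s$ and set
\[
\Theta=x+\e\,e_u\sum_{k\ge0}\lambda_+^{-k-1}A^u\circ F^k-\e\,e_s\sum_{k\ge1}\lambda_-^{k-1}A^s\circ F^{-k}.
\]
Then $\Theta\circ F=S\Theta$ and $|\Theta-x|\le C\e$. The maps $F^{\pm1}$ have Lipschitz constant $\lambda+O(\e)<\lambda^2$, so $\Theta$ is $\frac12$-H\"older, uniformly in $\e$. We claim that for points $(x,w),(\tilde x,\tilde w)$ of $\R^3$, whose images $y,\tilde y$ under $\Theta$ satisfy $|y-\tilde y|\le1$,
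\begin{equation}\label{inv}
|x-\tilde x|\le C\e|w-\tilde w|+C|y-\tilde y|^{1/2}.
\end{equation}

Let $\Delta^u,\Delta^s,\Delta^w$ be the components of the difference of the two points. For $K$ large and $\e$ small, \eqref{map} shows that $F$ preserves the condition $|\Delta^u|\ge\max\{|\Delta^s|,K\e|\Delta^w|\}$ and, under it, multiplies $|\Delta^u|$ by at least $\Lambda$. Suppose that the condition holds and $\Delta^u\neq0$. Let $k\ge0$ be the first time at which the unstable difference is at least $1$. Then $\lambda^k|y-\tilde y|\ge1-C\e$ and $|\Delta^u|\le C\Lambda^{-k}$, so that $|x-\tilde x|=|\Delta^u|\le C|y-\tilde y|^{1/2}$. The same argument works with $F^{-1}$ when $u$ and $s$ are exchanged. If neither condition holds, then $|x-\tilde x|\le K\e|\Delta^w|$. This proves \eqref{inv}.

Thus $\Theta(\cdot,w)$ is injective. It is onto because it is continuous and at bounded distance from the identity. Its inverse $X(y,w)=y+O(\e)$ is $C\e$-Lipschitz in $w$ and $\frac12$-H\"older in $y$.

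The fibre maps $F_y(v)=v+\e B(X(y,v),v)$ are therefore bi-Lipschitz homeomorphisms of $\T$. Whenever $x=y+O(\e)$,
\begin{equation}\label{fibre}
F_y(v)=v+\e G(x,v)+O(\e^2),\qquad F_y'(v)=1+\e\,\partial_wG(x,v)+O(\e^2),
\end{equation}
the second formula holding for almost every $v$. Moreover
\begin{equation}\label{hoelder}
|F_y(v)-F_{\tilde y}(v)|\le C\e|y-\tilde y|^\beta,
\end{equation}
with $\beta=\frac12$ in general and $\beta=1$ if $f=0$.

\head{Holonomies}
For $\tilde y-y$ parallel to $e_s$ and to $e_u$ respectively, let
\[
H^s_{y,\tilde y}=\lim_{n\to\infty}(F^n_{\tilde y})^{-1}\circ F^n_y,\qquad
H^u_{y,\tilde y}=\lim_{n\to\infty}F^n_{S^{-n}\tilde y}\circ(F^n_{S^{-n}y})^{-1}.
\]
By \eqref{fibre} and \eqref{hoelder}, consecutive terms differ by at most $C\e\,e^{C\e n}\lambda^{-\beta n}|y-\tilde y|^\beta$. Hence both limits exist, are continuous in all arguments, and satisfy
\begin{equation}\label{hol}
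d(H_{y,\tilde y}v,v)\le C\e|y-\tilde y|^\beta,\qquad F_{\tilde y}\circ H_{y,\tilde y}=H_{Sy,S\tilde y}\circ F_y .
\end{equation}
Directly from \eqref{W} we get $SY=Y$ and $F_y(W(y))=W(Sy)$. If $y\in Y$ and $\tilde y-y$ is parallel to $e_u$, the uniform convergence in the definition of $H^u$ gives
\begin{equation}\label{Wu}
\tilde y\in Y,\qquad W(\tilde y)=H^u_{y,\tilde y}W(y).
\end{equation}
This proves Theorem 1(i), except that $Y\ne\emptyset$.

\head{Confinement}
In case (I) there is $m$ such that $\sum_{k<m}G(S^ky,w_-)>0>\sum_{k<m}G(S^ky,w_+)$ for all $y$. Otherwise a limit of empirical measures would violate (I). By \eqref{fibre} and monotonicity, $F^m_y(J)\subset J$ for small $\e$. So orbits starting in $J$ stay within $C\e$ of $J$. Condition (I) persists when $J$ is slightly enlarged. In case (I), all the phases considered below lie in such an enlarged arc, which we still call $J$.

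\section{Averaging along unstable curves}\label{s4}

We use Dolgopyat's standard pairs \cite{Do}. The averaging and central limit statements of this section and the next are of a known type \cite{Do,DL}. We prove them in the form that we need, which covers all the phases in a fibre at once.

\head{Standard pairs}
A standard pair is a curve $\gamma(s)=(se_u+\zeta(s)e_s,w(s))$, defined on an interval $I$ with $1\le|I|\le2$, together with a probability density $\rho$ on $I$, such that
\[|\zeta'|,\ |\zeta''|,\ |w'|,\ |w''|,\ |\rho'/\rho|\le K\e .\]
The symbols $\PP,\E$ refer to $\rho\,ds$. Let $x_n(s)$ be the $x$-component of $F^n\gamma(s)$, let $s_n$ be its $e_u$-component, and put $y(s)=\Theta\gamma(s)$.

We have $s_1'=\lambda_++O(\e)$ and $s_1''=O(\e)$. In the parameter $s_1$, each of the five quantities above is bounded for the image by $\lambda^{-1}K\e+C\e+C_K\e^2$. This is at most $K\e$ if $K$ is fixed large enough. So the image can be cut into standard pairs. Iterating, we get nested partitions of $I$, whose atoms we call $n$-{\it pieces}. Conditioned on an $n$-piece, $F^n\gamma$ is a standard pair. Each $(n+1)$-piece has conditional probability at least $c$ in its $n$-piece. The derivatives $D_n=s_n'$ satisfy
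\begin{equation}\label{dist}
|D_n|\ge\Lambda^{n-k}|D_k|\quad(k\le n),\qquad |D_n'|\le C\e D_n^2 .
\end{equation}
In particular $F^k\gamma$ varies by at most $C\Lambda^{k-n}$ on an $n$-piece.

\head{Flat phases}
Given $v:I\to J$, write $v_n(s)=F^n_{y(s)}(v(s))$. We call $v$ {\it flat} if, for every $n\ge0$, $v_n$ varies by at most $K'\e$ on each $n$-piece. The restriction of $v_n$ to an $n$-piece is then flat too. The constant $K'$ is fixed large enough to cover three examples.

(a) The phase $w(s)$ of the curve itself is flat.

(b) Constants are flat. Indeed, by \eqref{hoelder} and the H\"older continuity of $\Theta$, the variation of $v_n$ on an $n$-piece is at most $C\e\sum_{k<n}e^{C\e(n-k)}\Lambda^{(k-n)/4}\le C\e$.

(c) Take an unstable line in $Y$ at distance at most $C$ from the curve $y(s)$. Let $\tilde y(s)$ be the projection of $y(s)$ on this line along $e_s$, and put $v=H^s_{\tilde y,y}W(\tilde y)$. By \eqref{hol},
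\begin{equation}\label{comp}
d\big(v_n,W(S^n\tilde y)\big)\le C\e\lambda^{-\beta n}.
\end{equation}
On an $n$-piece, $S^n\tilde y$ ranges over an unstable segment of length at most $3$. So $v$ is flat by \eqref{hol} and \eqref{Wu}.

\head{Decorrelation}
Let $\varphi$ be a smooth function on $\T^2$ with zero mean. Let $Q:I\to\mathbb C$ satisfy $|Q|\le1$ and $|Q'|\le|D_k|$ for some $k\le n$. Then
\begin{equation}\label{dec}
|\E[Q\,\varphi(x_n)]|\le C\|\varphi\|_{C^5}(\Lambda^{k-n}+\e).
\end{equation}
Indeed, $e_u$ has quadratic irrational slope, so Fourier series give a solution of $e_u\cdot\nabla\chi=\varphi$ with $\|\chi\|_{C^1}\le C\|\varphi\|_{C^5}$. Along the curve,
\[\varphi(x_n)=D_n^{-1}\frac d{ds}\chi(x_n)+O(\e\|\chi\|_{C^1}).\]
Now integrate by parts. By \eqref{dist}, the boundary terms and $(Q\rho/D_n)'$ are $O(\Lambda^{k-n}+\e)$, which proves \eqref{dec}. Taking $Q$ proportional to $\varphi(x_k)$ we get, for all $j,n$,
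\begin{equation}\label{var}
\E\Big|\sum_{k=j}^{j+n-1}\varphi(x_k)\Big|^2\le C\|\varphi\|_{C^5}^2(n+\e n^2).
\end{equation}

\head{Averaging}
Fix $T\ge1$ and put $N=\lfloor T/\e\rfloor$. Let $\phi_t$ be the flow of $\dot v=\bar G(v)$. For $n\le N$ define
\[
M_n(v)=\e\sum_{k<n}\big(G(x_k,v)-\bar G(v)\big),\qquad
\xi_n=\e+\|M_n\|_{C^2}+\e\sum_{k\le N}\|M_k\|_{C^2}.
\]
By \eqref{var} and the embedding $H^3(\T)\subset C^2(\T)$, we have $\E\,\xi_n^2\le C_T\e$. For any initial phase $v$, summation by parts gives
\[
\e\sum_{k<n}\big(G(x_k,v_k)-\bar G(v_k)\big)=M_n(v_n)+\sum_{k<n}\big(M_{k+1}(v_k)-M_{k+1}(v_{k+1})\big)=O(\xi_n).
\]
Together with \eqref{fibre} and Gronwall's inequality, this yields
\begin{equation}\label{av}
|v_n-\phi_{\e n}(v)|\le C_T\xi_n,\qquad \E\,|v_n-\phi_{\e n}(v)|^2\le C_T\e\qquad(n\le N).
\end{equation}
The same summation by parts, applied to $\partial_wG$, gives for almost every $v$
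\[
\log(F^N_y)'(v)=\e\sum_{k<N}\bar G'(v_k)+O_T(\xi_N)=\log\phi_T'(v)+O_T(\xi_N).
\]
Call an $N$-piece {\it good} if, at each of its points,
\begin{equation}\label{good}
\tfrac12\phi_T'\le(F^N_y)'\le2\phi_T'\qquad\text{almost everywhere on }\T .
\end{equation}
The variable $\xi_N$ varies by at most $C_T\e$ on an $N$-piece. By Chebyshev's inequality, the pieces that are not good have total probability at most $C_T\e$.

\section{Escape from the source}\label{s5}

In this section we assume (II). Put $r(v)=d(v,w_1)$ and $\alpha=1+a/b$. An orbit of $\phi_t$ spends a time $b^{-1}\log(1/r(v))+O(1)$ near $w_1$, and then reaches a neighbourhood of $w_0$ in bounded time. Near both zeros the flow is smoothly conjugate to its linear part. Hence, with $\asymp$ denoting equality up to factors bounded uniformly in $t\ge0$ and $v$,
\begin{equation}\label{flow}
r(\phi_tv)\ge c\min\{1,e^{bt}r(v)\},\qquad \phi_t'(v)\asymp e^{-at}\min\{e^{bt},1/r(v)\}^\alpha .
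\end{equation}

\head{Gaussian fluctuations}
Let $\varphi=G(\cdot,w_1)$ and $\sigma^2=\sum_{j\in\Z}\int\varphi\cdot\varphi\circ S^j\,dx$. For a smooth function of zero mean, this variance vanishes if and only if the function is a coboundary \cite{PaPo}. So $\sigma^2>0$. Consider a sequence $\e\to0$, with arbitrary standard pairs and flat phases such that $(v-w_1)/\sqrt\e\to u$ uniformly. We claim that
\begin{equation}\label{clt}
\frac{v_N-w_1}{\sqrt\e}\longrightarrow e^{bT}(u+Z_T)\quad\text{in law},
\end{equation}
where $Z_T$ is a centred Gaussian of variance $\sigma^2(1-e^{-2bT})/2b$.

Put $u_k=v_k-w_1$, $c_k=(1+\e b)^{N-1-k}$ and $\varphi_1=\partial_wG(\cdot,w_1)-b$. The function $\varphi_1$ has zero mean, and $\E u_k^2=O(\e)$ by \eqref{av}. Taylor's formula in \eqref{fibre} gives
\[
u_N=(1+\e b)^Nu_0+\e\sum_{k<N}c_k\varphi(x_k)+\e\sum_{k<N}c_ku_k\varphi_1(x_k)+O(\e),
\]
with the error measured in $L^1$. Split the last sum into groups of $\ell=\lfloor\e^{-1/4}\rfloor$ consecutive terms and freeze $c_ku_k$ in each group. This costs $O(\e\ell)$. By \eqref{var} and the Schwarz inequality, what remains has $L^1$ norm $O(\e\,(N/\ell)\sqrt\e\sqrt\ell)=O(\sqrt{\e/\ell})$. Both errors are $o(\sqrt\e)$.

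It remains to study $\Sigma_n=\sqrt\e\sum_{k<n}c_k\varphi(x_k)$. Fix $t\in\R$, and let $\Psi_n=\E e^{it\Sigma_n}$ and $L=\lceil\log^2\e\rceil$. For $L\le n<N$ put $Q=e^{it\Sigma_{n-L}}$, so that $|Q'|\le|D_{n-L}|$. Expanding the exponentials,
\begin{align*}
\Psi_{n+1}-\Psi_n={}&it\sqrt\e\,c_n\E[Q\varphi(x_n)]+O(\e^{3/2}L^2)\\
&-\e t^2c_n^2\Big(\tfrac12\E[Q\varphi(x_n)^2]+\sum_{j=1}^L\E[Q\varphi(x_{n-j})\varphi(x_n)]\Big).
\end{align*}
By \eqref{dec}, the first term is $O(\e^{3/2})$ and the $j$-th term of the sum is $O(\Lambda^{-j}+\e)$. For fixed $j\ge0$ we have $\varphi(x_{n-j})\varphi(x_n)=(\varphi\cdot\varphi\circ S^j)(x_{n-j})+O_j(\e)$. Using \eqref{dec} again, and $\E Q=\Psi_n+o(1)$, the corresponding expectation is $\Psi_n\int\varphi\cdot\varphi\circ S^j\,dx+o(1)$. Therefore, uniformly in $n$,
\[\Psi_{n+1}=(1-\tfrac12\e t^2\sigma^2c_n^2)\Psi_n+o(\e).\]
Since $\Psi_L\to1$ and $\e\sum_nc_n^2\to(e^{2bT}-1)/2b$, the claim \eqref{clt} follows.

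\head{A weight}
For $0<\theta<1$ let $U(v)=(r(v)+\sqrt\e)^{-\theta}$. We show that, for $T\ge1$, small $\e$ and every flat $v$,
\begin{equation}\label{weight}
\E\,U(v_N)\le C\max\{1,\ e^{-\theta bT}\sup\nolimits_IU(v)\},
\end{equation}
where $C$ does not depend on $T$.

Let $r_0=\inf_Ir(v)$, and suppose first that $r_0\ge R\sqrt\e$ with $R\ge1$. By \eqref{av} and \eqref{flow}, $r(v_N)\ge c\min\{1,e^{bT}r_0\}$ outside an event of probability $C_T\e/r_0^2$. Since $U\le\e^{-\theta/2}$, this event contributes at most $C_TR^{\theta-2}r_0^{-\theta}$. Fix $R=R(T)$ so that $C_TR^{\theta-2}\le e^{-\theta bT}$. Then \eqref{weight} follows.

Suppose now that $r_0\le R\sqrt\e$. By compactness it is enough to consider sequences as in \eqref{clt}. Along them $\e^{\theta/2}\sup U(v)\to(1+|u|)^{-\theta}$, while
\[
\e^{\theta/2}\,\E\,U(v_N)\to\E\big(1+e^{bT}|u+Z_T|\big)^{-\theta}\le e^{-\theta bT}\,\E|u+Z_T|^{-\theta}\le Ce^{-\theta bT}(1+|u|)^{-\theta}.
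\]
The last step uses $\theta<1$ and the fact that the variance of $Z_T$ is bounded above and below for $T\ge1$. This proves \eqref{weight}.

\section{The distance between two phases}\label{s6}

Let $v,v'$ be flat phases over the same standard pair, and put $d_n=d(v_n,v_n')$. A {\it block} is a stretch of $N$ steps. We call it good if \eqref{good} holds for it. Given the piece from which it starts, a block is good with conditional probability at least $1-C_T\e$. By \eqref{fibre}, $n$ steps change the distance by a factor between $e^{-C\e n}$ and $e^{C\e n}$.

\head{Upper bound}
Assume (II) and $p<p_*$. Then $\theta=p\alpha<1$. Let $r_{\min}=\min\{r(v),r(v')\}$. We claim that on a good block
\begin{equation}\label{lip}
d_N\le Ce^{-aT}\min\{e^{bT},1/r_{\min}\}^\alpha\,d_0 .
\end{equation}
The bound $d_N\le Ce^{bT}d_0$ is immediate from \eqref{good} and \eqref{flow}. For the other bound, integrate these estimates along an arc from $v$ to $v'$ which avoids $w_1$. On that arc $r\ge r_{\min}$, which suffices if it is the shorter arc. Otherwise $d_0\ge r_{\min}$, and the integral is at most $Ce^{-aT}r_{\min}^{1-\alpha}\le Ce^{-aT}r_{\min}^{-\alpha}d_0$. This proves \eqref{lip}.

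Let $V_k=\sup U(v_{kN})+\sup U(v_{kN}')$, with the suprema taken over the current $kN$-piece. Then $c\le V_k\le2\e^{-\theta/2}$. By flatness, each supremum is at most twice any value on the piece. Write $\E_k$ for the expectation conditioned on the $kN$-pieces. Then \eqref{weight} gives
\[
\E_kV_{k+1}\le C\max\{1,e^{-\theta bT}V_k\}.
\]
If $\sqrt\e\le e^{-bT}$, then $\min\{e^{bT},1/r\}\le2/(r+\sqrt\e)$. So \eqref{lip} gives $d_{(k+1)N}^p\le L_k\,d_{kN}^p$, where
\[
L_k=Ce^{-paT}\min\{e^{\theta bT},V_k\}\ \text{ on a good block},\qquad L_k=e^{CT}\ \text{ otherwise}.
\]
The variable $L_k$ is constant on $(k+1)N$-pieces. Since $\min\{M,V\}\max\{1,V/M\}=V$ for $M,V>0$,
\[
\E_k[L_kV_{k+1}]\le Ce^{-paT}V_k+C_T\e^{1-\theta/2}\le C_1e^{-paT}V_k
\]
for small $\e$, with $C_1$ independent of $T$. By induction on $k$,
\begin{equation}\label{blocks}
\E\,d_{kN}^p\le C\,V_0\,(\sup\nolimits_Id_0)^p\,(C_1e^{-paT})^k .
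\end{equation}

In case (I) we have $\phi_T'\asymp e^{-aT}$ on $J$. The same argument then gives \eqref{blocks} for every $p$, with $V_k=1$ and $L_k=Ce^{-paT}$ on good blocks.

Now take $T$ so large that $T^{-1}\log C_1<\eta$. For $p\ge p_*$ use $d^p\le Cd^{p'}$, with $p'<p_*$ close to $p_*$. We conclude that under (I) or (II), for all $p,\eta>0$ and small $\e$,
\begin{equation}\label{upper}
\E\,d_n^p\le C_\e\,e^{-\e(\kappa(p)-\eta)n},
\end{equation}
uniformly over standard pairs and flat phases.

\head{Steering}
Suppose that $G_+>0$ on $\T$; the case $G_-<0$ is symmetric. We claim:
\begin{itemize}
\item[($*$)] for every flat $v$ and every $w_*\in\T$ there are $n\le C/\e$ and an $n$-piece, of probability at least $e^{-C/\e}$, on which $d(v_n,w_*)\le C\e$.
\end{itemize}
The function $G_+$ is continuous, so $c_0=\min G_+>0$. Let $\bar v$ be a value of $v$. For every $m$ there is $x'\in\T^2$ with $\sum_{k<m}G(S^kx',\bar v)\ge c_0m$. There is also $m_0$, depending only on $S$, such that the $S^{m_0}$-image of any unit unstable segment meets every unit stable segment.

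The curve $x_0(s)$ is $O(\e)$-close to a straight unstable segment. That segment therefore contains a point whose first $m_0+m$ iterates give a sum of $G(\cdot,\bar v)$ of at least $c_0m-C$, with $C$ independent of $m$. On the corresponding $(m_0+m)$-piece, \eqref{fibre} and \eqref{dist} give
\[v_{m_0+m}-v\ge\e(c_0m-C-C_m\e)\ge\e,\]
if $m$ is fixed large enough and $\e$ is small. This piece has probability at least $c$, and the phase advances on it by at most $C\e$. Repeating the step at most $2\pi/\e$ times proves ($*$).

\head{Lower bound}
Suppose that $d_0\ge\delta_0>0$ on $I$. The constants $c_\e$ may now depend on $\delta_0$. In all cases $\phi_T'\ge ce^{-aT}$ on $J$, so a good block multiplies the distance by at least $ce^{-aT}$. With probability at least $2^{-k}$ the first $k$ blocks are good, and then
\begin{equation}\label{stage1}
d_{kN}\ge\delta_0(ce^{-aT})^k .
\end{equation}
Taking $T$ large, we obtain
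\begin{equation}\label{lower1}
\E\,d_n^p\ge c_\e\,e^{-\e(pa+\eta)n}.
\end{equation}

Under (II$'$) we show in addition that there is $\delta_1>0$, independent of $n$, such that
\begin{equation}\label{lower2}
\PP(d_n\ge\delta_1)\ge c_\e\exp\Big(-\e\Big(\frac{ab}{a+b}+\eta\Big)n\Big)\qquad\text{for all large }n .
\end{equation}
We let the two phases approach each other for $k$ blocks, carry them to the source, and keep them there for $l$ blocks.

The first stage is the event in \eqref{stage1}. In the second stage we use ($*$) to reach a piece on which $r(v)\le2\sqrt\e$. This takes at most $n_*=\lceil C/\e\rceil$ steps. It costs a factor $e^{-C/\e}$ in probability and a constant factor in distance.

For the third stage, note that $\PP(e^{bT}|u+Z_T|\le1)\ge ce^{-bT}$ for $|u|\le2$. Start from any piece on which $r(v)\le2\sqrt\e$. By \eqref{clt}, compactness and flatness, with conditional probability at least $ce^{-bT}$ the next block is good and ends on a piece of the same kind. Choose $\delta=\delta(T)$ so that $\phi_T'\ge\frac12e^{bT}$ where $r\le2\delta$. Each of the two arcs from $v$ to $v'$ contains an arc of length $\min\{d(v,v'),\delta\}$ adjacent to $v$. By \eqref{good}, after such a block the distance is therefore at least $\frac14e^{bT}\min\{d(v,v'),\delta\}$.

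Take $e^{bT}\ge4$. After $l$ such blocks the distance is at least $\delta$, provided that
\[c\,\delta_0\,(ce^{-aT})^k\,(\tfrac14e^{bT})^l\ge\delta .\]
Given a large $n$, impose $k+l=\lfloor(n-n_*)/N\rfloor$ and take the least $l$ for which this holds. Then $l\le(\frac a{a+b}+\frac CT)\frac nN+O(1)$. The three stages together have probability at least
\[
e^{-C/\e}\,2^{-k}(ce^{-bT})^l\ge c_\e\exp\Big(-\frac nN\Big(\frac{ab}{a+b}\,T+C\Big)\Big).
\]
At most $n_*+N$ steps remain until time $n$, and they reduce the distance by a bounded factor. Taking $T$ large proves \eqref{lower2}.

Together, \eqref{lower1} and \eqref{lower2} show that under (I) or (II$'$)
\begin{equation}\label{lower}
\E\,d_n^p\ge c_\e\,e^{-\e(\kappa(p)+\eta)n}.
\end{equation}

\section{The attractor and its regularity}\label{s7}

The volume on $\T^2\times J$ is an average of the standard pairs $s\mapsto(x+se_u,w)$, $s\in[0,1]$, with $\rho=1$. Hence its images under the iterates of $F$ are also averages of standard pairs.

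\head{Proof of Theorem 1}
Fix $p<p_*$ and apply \eqref{upper} to the flat phases $w(s)$ and $w_0$. We find that the continuous function $d(F^n_y(w),F^n_y(w_0))^p$ has integral at most $C_\e e^{-c\e n}$ with respect to every image of the volume. The same bound then holds for $\mu$. Since $\mu$ is invariant,
\[
\int d\big(w,F^n_{S^{-n}y}(w_0)\big)^p\,d\mu\le C_\e e^{-c\e n}.
\]
The right side is summable, so $y\in Y$ and $w=W(y)$ for $\mu$-almost every point. Thus $\mu(\A)=1$, and in particular $Y\ne\emptyset$. If $f=0$, then $\mu$ projects to the Lebesgue measure on $\T^2$, so $Y$ has full measure.

For (ii), take one of the standard pairs which make up the volume. Apply \eqref{upper} to $w(s)$ and to the flat phase of example (c). By the Borel--Cantelli lemma, $\limsup\frac1n\log d_n\le-\e(a-\eta)$ for almost every $s$. Let $q'$ be the point of $\A$ over $\tilde y(s)$. By \eqref{comp} and \eqref{inv},
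\[{\rm dist}(F^n\gamma(s),F^nq')\le Cd_n+C\lambda^{-n/2},\]
and (ii) follows. If $f=0$, almost every curve lies over $Y$, and we can take $\tilde y=y$.

It remains to locate $\mu$. In case (II), iterate \eqref{weight} with $\theta=\frac12$ and one fixed large $T$. For $v=w$ this gives $\E\,U(v_n)\le C$ for all $n\ge n(\e)$, uniformly in the standard pair. Hence there is $\delta>0$, independent of $\e$, such that $\PP(r(v_n)\le\delta)\le\eta/2$ for these $n$. Now choose a new $T$ such that $\phi_T$ maps $\{r\ge\delta\}$ to within $\eta/2$ of $w_0$. In case (I) choose $T$ so that this holds for $J$. By \eqref{av},
\[\PP\big(d(v_{n+N},w_0)>\eta\big)\le\eta/2+C_T\e/\eta^2\le\eta .\]
The bound passes to $\mu$, which proves (iii).

\head{Proof of Theorem 2}
Part (i) follows from \eqref{upper} and \eqref{lower}, applied to $w(s)$ and to constant phases.

Now let $f=0$. For $h$ parallel to $e_s$ with $|h|\le1$, put
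\[v(x)=W(x),\qquad v'(x)=H^s_{x+h,x}W(x+h).\]
On almost every unit unstable segment both functions are continuous and flat, by example (c). Let $d_n(x)$ be the distance between their images under $F^n_x$. By \eqref{hol},
\begin{equation}\label{link}
\big|\,d\big(W(S^nx+S^nh),W(S^nx)\big)-d_n(x)\big|\le C\e\lambda^{-n}.
\end{equation}

Every stable vector of length $\tau\le1$ can be written as $S^nh$ with $\lambda^{-1}<|h|\le1$, and then $\lambda^{-n}\asymp\tau$. So \eqref{upper}, \eqref{link} and the invariance of $dx$ give the upper bound in (ii) for stable increments. By \eqref{Wu} and \eqref{hol}, an unstable increment of length $\tau$ changes $W$ by at most $C\e\tau$. This completes the upper bound.

Suppose that for some $h$ we have $v\ne v'$ on a set of positive measure. By continuity there are $n_0$ and $\delta_0>0$ such that a set of unit segments of positive measure contains an $n_0$-piece on which $d_{n_0}\ge\delta_0$. Apply \eqref{lower} to these pieces and use \eqref{link}. This gives the lower bound in (ii), since the error $\lambda^{-np}$ is negligible. Under (II$'$), \eqref{lower2} and \eqref{link} show moreover that $d(W(x+S^nh),W(x))\ge\delta_1/2$ on a set of positive measure, for every large $n$. As $S^nh\to0$, this gives (iii).

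Suppose instead that $v=v'$ almost everywhere, for every $h$. Then $d(W(x+h),W(x))\le C\e|h|$ almost everywhere, for every small $h\in\R^2$. So $W$ has a $C\e$-Lipschitz version, which stays within $C\e$ of a constant $w_\e$. Its invariance and \eqref{fibre} give
\[\Big|\sum_{k<n}G(S^kx,w_\e)\Big|\le C+Cn\e\qquad\text{for all }x,n .\]
If this happens along a sequence $\e\to0$, let $w_*\in J$ be a limit point of $w_\e$. The Birkhoff sums of $G(\cdot,w_*)$ are then bounded. Hence $G_\pm(w_*)=0$, which is impossible under (II$'$). Under (I) it forces $w_*=w_0$. The variance of $G(\cdot,w_0)$ then vanishes, so this function is a coboundary. Theorem 2 is proved.

\section{Two sinks}\label{s8}

We now prove Theorem 3. The example is a deterministic counterpart of the clustering caused by a subperiod in random circle maps \cite{LJ}.

The maps $F_x$ commute with the rotation by $\pi$. Doubling the phase gives $2F_x(w)=F^*_x(2w)$, where $F^*$ is the map of \eqref{ode} with $g^*=-2\sin(w-z)+4\cos x_1$. The fixed point $x=0$ shows that $G_+>0$ for both systems. In particular $F^*$ satisfies (II$'$); let $W^*$ be its graph.

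Suppose that a function $W$ as in Theorem 3 exists. By Theorem 1, $d(2W(S^nx),W^*(S^nx))\to0$ on a set of positive measure. Since $S$ is ergodic, $2W=W^*$ almost everywhere.

The holonomies of $F$ cover those of $F^*$. So, for $h$ parallel to $e_u$, the difference $\chi(x,h)=W(x+h)-H^u_{x,x+h}W(x)$ takes the values $0$ and $\pi$ only. It satisfies $\chi(x,h)=\chi(S^{-n}x,S^{-n}h)$ almost everywhere. Translations are continuous in measure, so the right side tends to $0$ in measure, and $\chi=0$ almost everywhere. After a change on a null set, $W$ therefore satisfies \eqref{Wu} on an invariant union of unstable lines of full measure. In particular it is flat along these lines.

The proof of ($*$) uses only $G_+>0$, so it applies to $F$. It shows that the sets $E_0$ and $E_\pi$, where $W$ is within $C\e$ of $0$ and of $\pi$, both have positive measure. Some translate of $E_\pi$ then meets $E_0$ in positive measure. The unstable component of the translation changes $W$ by $O(\e)$ only. Hence there is $h$ parallel to $e_s$, with $|h|\le C$, and a set of unit unstable segments of positive measure on which
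\[v=W(x)=O(\e),\qquad v'=H^s_{x+h,x}W(x+h)=\pi+O(\e).\]

On these segments apply \eqref{blocks} to $F^*$ and to the flat phases $2v,2v'$, with $p=\frac14$ and a fixed large $T$. Here $V_0\le C$ and $d_0\le C\e$, so $\sum_k\E\,d_{kN}^p\le C\e^p$. Thus, with probability at least $\frac12$, $d(2v_n,2v_n')\le1$ for all $n$. On this event $v_n'-v_n$ is always within $\frac12$ of $0$ or of $\pi$. It starts near $\pi$ and moves by steps of size $O(\e)$, so it stays within $\frac12$ of $\pi$.

By \eqref{hol}, we conclude that $d(W(S^nx+S^nh),W(S^nx))\ge2$ for all $n$, on a fixed set of $x$ of positive measure. Since $S^nh\to0$, this contradicts the continuity of translations in measure. Theorem 3 is proved.

\section{Concluding remarks}\label{s9}

The proof of \eqref{lower2} explains the value $ab/(a+b)$. Two phases contract for a time $t_1$ near the sink and separate again in a time $t_2=at_1/b$ near the source. Staying near the source has probability about $e^{-bt_2}$, which is $e^{-ab(t_1+t_2)/(a+b)}$. The passage from the sink to the source may have probability as small as $e^{-C/\e}$, but it is needed only once. It therefore affects the constant $c_\e$ and not the exponent. For the same reason one should expect the saturation to be visible only at very small scales.

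For $f\ne0$ the attractor is a graph over the variable $y$. We do not claim that it is a graph over $x$, or that $Y$ has positive Lebesgue measure. For this reason the regularity statements are given for $f=0$ only.

Theorem 3 shows that some global hypothesis must be added to (a$'$), (b$'$). It does not show that ours are necessary. We have not treated several sinks which communicate with each other, nor a source at which the drift is a coboundary when the phase is not confined. In the borderline cases of Remark (2) we have, under (II), Theorem 1 and the upper bounds but not the exact rates. The first correction to $\e\kappa(p)$ also remains to be found.

\end{document}
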